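\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bj}{\mathbf j}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exact Tensorization for Qubit Semigroups]{Exact Tensorization of Logarithmic Sobolev Inequalities for All Qubit Semigroups}
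\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $2$-logarithmic Sobolev constant tensorizes exactly for every quantum Markov semigroup on a qubit with a faithful invariant state, with no assumption of reversibility or covariance and with an arbitrary second factor. The constant is the least eigenvalue of an explicit $3\times3$ matrix.
We also prove that the $L^2\to L^r$ norm, $r\ge2$, is multiplicative for all positive maps with values in a qubit, and we give a spectral criterion for their hypercontractivity.
In dimension $d$, tensorization costs at most the factor $2+\frac12\log d$, whatever the invariant state.
As an application, we obtain Nelson's criterion for arbitrary second quantizations between $q$-Araki--Woods algebras when $1<p\le2\le r<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Nelson's hypercontractivity \cite{Nel} and Gross's logarithmic Sobolev inequality \cite{Gross} both follow from a two-point inequality by tensorization and the central limit theorem. For commutative systems, tensorization is automatic. For quantum systems it is the main difficulty. Hayden and Winter \cite{HW} showed that the $1\to2$ norm of quantum channels is not multiplicative. By duality, the same holds for the $2\to r$ norm of completely positive maps when $r$ is large.

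In 1993, Carlen and Lieb \cite{CL} found the optimal hypercontractivity for fermions. In 1997, Biane \cite{Bia} extended it to $q$-Gaussian algebras, and in 2011, Lee and Ricard \cite{LR} studied the non-tracial case. In 2026, Wu \cite{Wu} determined the $2$-logarithmic Sobolev constant of the $q$-Araki--Woods Ornstein--Uhlenbeck semigroup, and its hypercontractive time for $p\le2\le r$. Each of these proofs adds one site at a time, and uses the particular form of the one-site semigroup.

Whether the one-qubit inequality always suffices has been settled only in special cases. Montanaro and Osborne \cite{MO} treated the depolarizing semigroup, and King \cite{King14} treated the tracial case. Beigi, Datta and Rouz\'e \cite{BDR} treated depolarization towards an arbitrary qubit state. Dong, Gao, Ou, Yao and Zhou \cite{DGOYZ} obtained exact tensorization for reversible qubit semigroups with positive off-diagonal scaling. King, Nathanson and Ruskai \cite{KNR} handled entrywise positive maps at even exponents. A general qubit semigroup, such as a damped qubit under a coherent drive, has none of these structures.

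In higher dimensions, Temme, Pastawski and Kastoryano \cite{TPK} gave a bound for products of reversible semigroups that is independent of the number of factors, but deteriorates with the least eigenvalue of the invariant state. The bound of \cite{DGOYZ} is dimension-free, and again assumes positive off-diagonal scaling.

In this paper, we remove these hypotheses for qubits. For arbitrary qubit semigroups with generators $\cL_j$ and faithful invariant states, we prove
\[
 \alpha_2(\cL_1\oplus\cdots\oplus\cL_n)=\min_j\alpha_2(\cL_j),
\]
and we compute $\alpha_2(\cL_j)$ (Theorems \ref{thm:lsi} and \ref{thm:lsitensor}). For arbitrary positive maps $\Phi_j$ with values in $M_2(\CC)$ and $2\le r<\infty$, we prove
\[
 \|\Phi_1\otimes\cdots\otimes\Phi_n\|_{2\to r}=\prod_j\|\Phi_j\|_{2\to r}
\]
(Theorem \ref{thm:mult}). In both results, one further factor may have any finite dimension, provided it is completely positive. For semigroups on $M_d(\CC)$, we show that the loss is at most $2+\frac12\log d$ (Theorem \ref{thm:qudit}). Finally, we extend Wu's theorem from $e^{-t}\id$ to every one-particle operator, including those that do not commute with the modular group (Theorem \ref{thm:nelson}).

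The proofs rest on a geometric fact. Among the centered ellipsoids that lie in the self-adjoint unit ball of $L^r(M_2(\CC),\sigma)$ and pass through $1$, there is a largest one. Hence every hypercontractive map into a qubit is a Hilbert space contraction followed by one universal channel, and only that channel has to be tensorized.

The maximality is an elementary instance of the S-lemma \cite{PT}. We tensorize the universal channel with King's inequality \cite{King03}, as in \cite{King14,BDR,DGOYZ,Wu}. The resulting inequality is close to Beigi's improved inequality for the depolarizing channel \cite{Bei}, whose supporting lines were used by Beigi and Mehrabi \cite{BM}. The new point is that this single inequality governs every qubit channel. We do not prove tensorization for all qubit channels when both exponents differ from $2$, and we do not address \cite[Conjecture 3.14]{Wu}.

Section 2 fixes the notation. Section 3 treats hypercontractivity, Section 4 logarithmic Sobolev inequalities, and Section 5 second quantizations.

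\section{Preliminaries}

\subsection{$L^p$ spaces and quantum Markov semigroups}
Until Section 5, $\cM$ and $\cN$ are matrix algebras with faithful states $\varphi$ and $\psi$. Tensor products carry product states. With $D_\varphi$ the density of $\varphi$, put
\[
 \bj_\varphi^{a}(x)=D_\varphi^{a/2}xD_\varphi^{a/2},\qquad
 \|x\|_{p,\varphi}=\|\bj_\varphi^{1/p}(x)\|_p,\qquad
 \ip xy_\varphi=\Tr\big(x^*\bj_\varphi^{1}(y)\big).
\]
We omit the state when it is clear, and call $x$ \emph{centered} if $\varphi(x)=0$. The norm $\|\Phi\|_{p\to r}$ is taken over all inputs. If $\Phi^\dagger$ is the adjoint for these inner products, then $\|\Phi\|_{p\to r}=\|\Phi^\dagger\|_{r'\to p'}$.

The maps $\bj^a_\varphi$ are complete order isomorphisms. Thus a statement about the norms of all positive, or all completely positive, maps does not depend on the states, and is equivalent to the same statement for Schatten norms.

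The inner product of two self-adjoint elements is real. Hence a quadratic inequality between adjoint-preserving operators on $L^2$ need only be checked on self-adjoint elements.

Let $\sigma=\diag(s_1,s_2)$ be a faithful state. For $X=(X_{ij})\in M_2(\CC)\otimes\cM$, let $Q_r(X)$ be the $2\times2$ matrix with entries $\|X_{ij}\|_{r,\varphi}$.

\begin{lemma}\label{lem:tools}
Let $2\le r<\infty$.
\begin{enumerate}
\item If $X\ge0$, then $Q_r(X)\ge0$ and $\|X\|_{r,\sigma\otimes\varphi}\le\|Q_r(X)\|_{r,\sigma}$, with equality for $r=2$.
\item If $M,M'\in M_2(\CC)$ are positive semidefinite and $0\le M_{ij}\le M'_{ij}$ for all $i,j$, then $\|M\|_{r,\sigma}\le\|M'\|_{r,\sigma}$.
\item The $p\to r$ norm of a completely positive map is attained on positive inputs.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is King's inequality \cite[Theorem 1]{King03} applied to $\bj^{1/r}_{\sigma\otimes\varphi}(X)$. Part (3) is due to Watrous \cite{Wat}; see also \cite[Lemma 2.3]{Wu}. In (2), the diagonal weights preserve the hypotheses and can be dropped. The matrix $M^{r-1}$ has nonnegative entries, so $\Tr M^r\le\Tr(M^{r-1}M')\le\|M\|_r^{r-1}\|M'\|_r$.
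\end{proof}

For any $x\in\cM$, write $\xi=\bj_\varphi^{1/2}(x)$ and $K(x)=-\frac12\big((\log D_\varphi)x+x\log D_\varphi\big)$. We define
\begin{equation}\label{eq:ent}
 \Ent_\varphi(x)=2\frac{d}{dr}\Big|_{r=2}\|x\|_{r,\varphi}^2
 =\Tr\big(|\xi|^2\log|\xi|^2\big)-\|\xi\|_2^2\log\|\xi\|_2^2+\ip{x}{K(x)}_\varphi .
\end{equation}
If $x\ge0$ and $\|x\|_2=1$, this is the relative entropy $D(\xi^2\|D_\varphi)$.

Let $e^{-t\cL}$ be a semigroup of unital completely positive maps preserving $\varphi$. No symmetry is assumed. Its Dirichlet form is $\cE_\cL(x)=\operatorname{Re}\ip x{\cL(x)}_\varphi\ge0$. This form is unchanged when a scalar is added to $x$. As in \cite{BDR,Wu}, $\alpha_2(\cL)$ is the largest $\alpha\ge0$ such that
\begin{equation}\label{eq:lsi}
 \alpha\Ent_\varphi(x)\le\cE_\cL(x)\qquad(x\ge0).
\end{equation}
We write $\cL\oplus\cL'=\cL\otimes\id+\id\otimes\cL'$.

For $v\in\mathbb R$, put
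\[
 B_r(v)=\frac{\sinh(v/2r')}{\sinh(v/2r)},\qquad
 F(v)=2\frac{\partial}{\partial r}\Big|_{r=2}B_r(v)=\frac v2\coth\frac v4,
\]
with $B_r(0)=r-1$ and $F(0)=2$. Then $B_{r'}=B_r^{-1}$, $B_2=1$ and $F\ge2$.

Let $a=a^*$ be centered. By \cite[Lemma 3.7]{Wu}, and by \cite[Lemma 3.9]{Wu} as used in the proof of Theorem 3.10 there, we have
\begin{align}
 \|1+\varepsilon a\|_r^2&=1+\varepsilon^2\ip a{B_r(\log\Delta)a}+o(\varepsilon^2),\label{eq:hess}\\
 \Ent(1+\varepsilon a)&=\varepsilon^2\ip a{F(\log\Delta)a}+o(\varepsilon^2),\label{eq:enthess}
\end{align}
where $\Delta$ is the modular operator. These expansions hold in any von Neumann algebra if $a$ has compact modular spectral support. The next lemma is standard; compare \cite{OZ}.

\begin{lemma}\label{lem:allx}
Let $\alpha=\alpha_2(\cL)$. Then \eqref{eq:lsi} holds for all $x\in\cM$, and $2\alpha\|x\|_2^2\le\cE_\cL(x)$ for centered $x$.
\end{lemma}
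\begin{proof}
Put $x_1=\bj^{-1/2}(|\xi|)$ and $x_2=\bj^{-1/2}(|\xi^*|)$. By \eqref{eq:ent}, $2\Ent(x)=\Ent(x_1)+\Ent(x_2)$. The map $T=\bj^{1/2}e^{-t\cL}\bj^{-1/2}$ is completely positive, so
\[
 \Tr\left[\begin{pmatrix}|\xi^*|&-\xi\\-\xi^*&|\xi|\end{pmatrix}(\id\otimes T)\begin{pmatrix}|\xi^*|&\xi\\\xi^*&|\xi|\end{pmatrix}\right]\ge0 .
\]
The left side vanishes at $t=0$. Its derivative there is $2\cE_\cL(x)-\cE_\cL(x_1)-\cE_\cL(x_2)$, which is therefore nonnegative. This proves the first claim. The second follows from \eqref{eq:enthess} and $F\ge2$.
\end{proof}

\subsection{Qubits}
Let $P=(P_1,P_2,P_3)$ be the Pauli matrices. In a suitable basis, a faithful state on $M_2(\CC)$ is
\[
 \sigma=\diag(s_1,s_2)=\frac{e^{hP_3}}{2\cosh h},\qquad h\ge0 .
\]
Put $\beta=2h=\log(s_1/s_2)$ and $R=\diag(e^{-h},-e^{h})$. The element $R$ is centered and $\|R\|_2=1$. The space $L^2(M_2(\CC),\sigma)$ is the orthogonal sum of $\CC1$, $\CC R$ and the off-diagonal matrices. With respect to this decomposition, define
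\begin{equation}\label{eq:BF}
 \BB_r=1\oplus B_r(2\beta)\oplus B_r(\beta),\qquad
 \FF=0\oplus F(2\beta)\oplus F(\beta).
\end{equation}
Note that the frequency assigned to $R$ is $2\beta$, although its modular frequency is $0$.

\section{Hypercontractivity on Qubits}
We proceed in three steps. First, we show that $\BB_r$ describes the largest ellipsoid in the unit ball through $1$. Second, we tensorize the channel $\BB_r^{-1/2}$. Third, we factor an arbitrary map through this channel. Throughout, $2\le r<\infty$.

\subsection{The largest ellipsoid}

\begin{proposition}\label{prop:ellipsoid}
\begin{enumerate}
\item For every $x\ge0$ in $M_2(\CC)$, we have $\|x\|_{r,\sigma}^2\le\ip x{\BB_rx}_\sigma$.
\item For every centered $y=y^*$,
\[
 \sup_{s\in\mathbb R\setminus\{0\}}\frac{\|1+sy\|_{r,\sigma}^2-1}{s^2}\ \ge\ \ip y{\BB_ry}_\sigma .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Give a self-adjoint $x$ the coordinates $(t,v)\in\mathbb R\times\mathbb R^3$ defined by
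\begin{equation}\label{eq:coord}
 \bj_\sigma^{1/r}(x)=(2\cosh h)^{-1/r}(t+v\cdot P).
\end{equation}
Then $x\ge0$ if and only if $t\ge|v|$, and
\[
 \|x\|_r^2=(\cosh h)^{-2/r}N(t^2,|v|^2),\qquad
 N(a,b)=\left(\frac{|\sqrt a+\sqrt b|^r+|\sqrt a-\sqrt b|^r}2\right)^{2/r}.
\]
The function $N$ is homogeneous of degree one, and smooth for $a>b\ge0$. At the point $z_k=(\cosh^2(k/r),\sinh^2(k/r))$, $k\ge0$, its partial derivatives are
\[
 \partial_aN=(\cosh k)^{2/r-1}\frac{\cosh(k/r')}{\cosh(k/r)},\qquad
 \partial_bN=(\cosh k)^{2/r-1}\frac{\sinh(k/r')}{\sinh(k/r)} .
\]
Quotients at $k=0$ are understood as limits. Let $A(x)$ be $(\cosh h)^{-2/r}$ times the tangent plane of $N$ at $z_h$, evaluated at $(t^2,|v|^2)$:
\[
 A(x)=\frac1{\cosh h}\left(\frac{\cosh(h/r')}{\cosh(h/r)}\,t^2+\frac{\sinh(h/r')}{\sinh(h/r)}\,|v|^2\right).
\]

We first show that $A(x)=\ip x{\BB_rx}$. The coordinates of $1$ and $R$ are
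\[
 \big(\cosh(h/r),\ \sinh(h/r)e_3\big)\qquad\text{and}\qquad\big(-\sinh(h/r'),\ \cosh(h/r')e_3\big).
\]
These vectors are $A$-orthogonal. Since $h/r+h/r'=h$, we get $A(1)=1$ and
\[
 A(R)=\frac{\sinh(h/r')\cosh(h/r')}{\sinh(h/r)\cosh(h/r)}=B_r(2\beta).
\]
An off-diagonal $x$ has $t=0$, $v\perp e_3$ and $\|x\|_2^2=|v|^2/\cosh h$. So it is $A$-orthogonal to $1$ and $R$, and $A(x)=B_r(\beta)\|x\|_2^2$. This proves the identity.

(1) Put $\gamma(u)=\coth u-u/\sinh^2u$. The inequality $\tanh u\le u$ gives $\gamma(u)\le\tanh u$. Hence
\[
 \frac d{dk}\log\partial_bN(z_k)=\int_{1/r}^{1/r'}\big(\gamma(uk)-\tanh k\big)\,du\le0 .
\]
By homogeneity, $\partial_bN(z_k)=\partial_bN(1,\tanh^2(k/r))$. So $N(1,\cdot)$ is concave on $[0,1]$, and $N$ lies below its tangent planes on $a\ge b\ge0$. This is (1).

(2) Consider the quadratic form $g(x)=|v|^2-\tanh^2(h/r)\,t^2$, with associated bilinear form $g(\cdot,\cdot)$. If $g(x)=0$, then $(t^2,|v|^2)$ is a multiple of $z_h$, and so $\|x\|_r^2=A(x)$. We have
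\[
 g(1+sy)=2s\,g(1,y)+s^2g(y),\qquad A(1+sy)=1+s^2A(y).
\]
If $g(y)\ne0$ and $g(1,y)\ne0$, the line $1+sy$ meets the cone $g=0$ again at $s=-2g(1,y)/g(y)\neq0$. There the quotient in (2) equals $A(y)$.

If $g(y)=0$, the quotient tends to $\|y\|_r^2=A(y)$ as $s\to\infty$.

Suppose finally that $g(1,y)=0$. When $h>0$ we have $g(1,R)>0$, so $y$ is off-diagonal. Thus, for every $h\ge0$, the coordinates of $y$ are $(0,w)$ with $w\perp\sinh(h/r)e_3$. Therefore
\[
 \|1+sy\|_r^2=(\cosh h)^{-2/r}N\big(z_h+(0,s^2|w|^2)\big)=1+s^2A(y)+o(s^2),
\]
and the quotient tends to $A(y)$ as $s\to0$.
\end{proof}

\subsection{The universal channel}
Put $U_r=\BB_r^{-1/2}$, $\lambda_1=B_r(\beta)^{-1/2}$ and $\lambda_2=B_r(2\beta)^{-1/2}$. Since $r'\le r$, we have
\[
 1\le B_r(2\beta)=B_r(\beta)\frac{\cosh(h/r')}{\cosh(h/r)}\le B_r(\beta)^2 .
\]
In other words,
\begin{equation}\label{eq:lambda}
 \lambda_1^2\le\lambda_2\le1 .
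\end{equation}
The map $U_r$ multiplies the off-diagonal entries by $\lambda_1$. It acts on the diagonal by the stochastic matrix $\pi_{ij}=\lambda_2\delta_{ij}+(1-\lambda_2)s_j$. Since
\[
 \pi_{11}\pi_{22}=\lambda_2+(1-\lambda_2)^2s_1s_2\ge\lambda_1^2,
\]
its Choi matrix is positive. So $U_r$ is completely positive.

The next statement allows different maps on different blocks, which we need in Section 5.

\begin{proposition}\label{prop:universal}
Let $\Psi_{ij}:\cN\to\cM$, $i,j=1,2$, be linear maps with $\|\Psi_{ij}\|_{2\to r}\le C$. Suppose that $\widetilde\Psi(X)=(\Psi_{ij}(X_{ij}))$ is completely positive on $M_2(\CC)\otimes\cN$. Then
\[
 \|(U_r\otimes\id)\widetilde\Psi\|_{2\to r}\le C .
\]
In particular, $\|U_r\otimes\Psi\|_{2\to r}\le\|\Psi\|_{2\to r}$ for every completely positive $\Psi$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:tools}(3), it suffices to consider $X\ge0$. The matrix $Y=(U_r\otimes\id)\widetilde\Psi(X)$ is positive, with blocks
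\[
 Y_{ii}=\sum_j\pi_{ij}\Psi_{jj}(X_{jj}),\qquad Y_{12}=\lambda_1\Psi_{12}(X_{12}).
\]
Put $Q=Q_2(X)\ge0$. The triangle inequality gives $Q_r(Y)\le C\,U_r(Q)$ entry by entry. By Lemma \ref{lem:tools}(1),(2) and Proposition \ref{prop:ellipsoid}(1),
\[
 \|Y\|_r\le\|Q_r(Y)\|_r\le C\|U_r(Q)\|_r\le C\|\BB_r^{1/2}U_r(Q)\|_2=C\|Q\|_2=C\|X\|_2 .\qedhere
\]
\end{proof}

\subsection{Exact tensorization}

\begin{lemma}\label{lem:factor}
Let $\Phi:\cN\to(M_2(\CC),\sigma)$ be linear and adjoint-preserving, with $\|\Phi(x)\|_r\le\|x\|_2$ for all $x=x^*$. Suppose that $\Phi(x_0)=1$ for some self-adjoint $x_0$ with $\|x_0\|_2=1$. Then $\Phi=U_rS$ with $\|S\|_{2\to2}\le1$.
\end{lemma}
\begin{proof}
Let $x=x^*$ be orthogonal to $x_0$, and put $y=\Phi(x)$. For all real $s$,
\[
 \|1+sy\|_r^2\le\|x_0+sx\|_2^2=1+s^2\|x\|_2^2 .
\]
The left side has derivative $2\sigma(y)$ at $s=0$, so $y$ is centered. Proposition \ref{prop:ellipsoid}(2) now gives $\|\BB_r^{1/2}y\|_2\le\|x\|_2$. Thus $S=\BB_r^{1/2}\Phi$ sends $x_0$ to $1$, and sends $x_0^\perp$ contractively into $1^\perp$.
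\end{proof}

\begin{theorem}[Hypercontractivity criterion]\label{thm:criterion}
Suppose that $\Phi:(\cN,\psi)\to(M_2(\CC),\sigma)$ is positive and unital, with $\sigma\circ\Phi=\psi$. For $2\le r<\infty$, the following are equivalent:
\begin{enumerate}
\item $\|\Phi\|_{2\to r}\le1$;
\item $\|\BB_r^{1/2}\Phi\|_{2\to2}\le1$;
\item $\|\Phi\otimes\Psi\|_{2\to r}\le\|\Psi\|_{2\to r}$ for every completely positive map $\Psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:factor} with $x_0=1$ shows that (1) implies (2). If (2) holds, write $\Phi\otimes\Psi=(U_r\otimes\Psi)(S\otimes\id)$ with $S=\BB_r^{1/2}\Phi$. The map $S\otimes\id$ is a Hilbert space contraction, so Proposition \ref{prop:universal} gives (3). Taking $\Psi=\id_\CC$ in (3) gives (1).
\end{proof}

\begin{theorem}[Multiplicativity]\label{thm:mult}
Suppose that $\Phi_j:\cN_j\to M_2(\CC)$, $1\le j\le n$, are positive maps and that $\Psi:\cN\to\cM$ is completely positive. For arbitrary faithful states on these algebras and $2\le r<\infty$,
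\[
 \|\Phi_1\otimes\cdots\otimes\Phi_n\otimes\Psi\|_{2\to r}=\|\Psi\|_{2\to r}\prod_{j=1}^n\|\Phi_j\|_{2\to r}.
\]
If instead the positive maps $\Phi_j$ are defined on $M_2(\CC)$, with values in any matrix algebras, the same formula holds for the $p\to2$ norms, $1<p\le2$.
\end{theorem}
\begin{proof}
Product inputs give the inequality $\ge$. Both sides are continuous in the maps. After adding $\varepsilon\Tr(\cdot)1$, we may assume that each $\Phi_j$ sends nonzero positive elements to invertible ones.

Fix $j$, write $\Phi=\Phi_j$, and pass to Schatten norms. Let $C_j\le\|\Phi\|_{2\to r}$ be the maximum of $\|\Phi(x)\|_r$ over self-adjoint $x$ with $\|x\|_2=1$. For such $x$ we have $-\Phi(|x|)\le\Phi(x)\le\Phi(|x|)$. Comparing diagonal entries in an eigenbasis of $\Phi(x)$ gives $\|\Phi(x)\|_r\le\|\Phi(|x|)\|_r$. So the maximum is attained at some $x_0\ge0$, and $\sigma_j=(\Phi(x_0)/C_j)^r$ is a faithful state.

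Replace $\Phi$ by $C_j^{-1}\bj_{\sigma_j}^{-1/r}\Phi$, and give its range the state $\sigma_j$. This divides every norm under consideration that involves $\Phi$ by $C_j$. The new map sends $x_0$ to $1$ and satisfies the hypotheses of Lemma \ref{lem:factor}. Hence it equals $U_r^{(j)}S_j$, where $S_j$ is a contraction and $U_r^{(j)}$ is the universal channel of $\sigma_j$.

After doing this for every $j$, the product map becomes
\[
 \big(U_r^{(1)}\otimes\cdots\otimes U_r^{(n)}\otimes\Psi\big)\big(S_1\otimes\cdots\otimes S_n\otimes\id\big).
\]
The right factor is an $L^2$ contraction. By $n$ applications of Proposition \ref{prop:universal}, the left factor has norm at most $\|\Psi\|_{2\to r}$. This proves the inequality $\le$. The last assertion follows by taking adjoints.
\end{proof}

\begin{corollary}
Let $\Phi_t^{(1)},\dots,\Phi_t^{(n)}$ be KMS-symmetric quantum Markov semigroups on qubits, and let $1<p\le2$. Their tensor product is a contraction from $L^p$ to $L^{p'}$ at time $t$ if and only if each factor is. This happens exactly when
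\[
 \|\BB_{p'}^{1/2}\Phi_t^{(j)}\BB_{p'}^{1/2}\|_{2\to2}\le1\qquad(1\le j\le n),
\]
where $\BB_{p'}$ is formed from the invariant state of the $j$th factor.
\end{corollary}
\begin{proof}
For a KMS-symmetric semigroup, $\Phi_t=\Phi_{t/2}\Phi_{t/2}^\dagger$. Hence $\|\Phi_t\|_{p\to p'}=\|\Phi_{t/2}\|_{2\to p'}^2$ and $\|\BB_{p'}^{1/2}\Phi_t\BB_{p'}^{1/2}\|=\|\BB_{p'}^{1/2}\Phi_{t/2}\|^2$. Apply Theorems \ref{thm:criterion} and \ref{thm:mult}.
\end{proof}

\section{$2$-Logarithmic Sobolev Inequalities}
For a semigroup without detailed balance, we do not rely on an equivalence with hypercontractivity. We argue directly with the entropy.

\subsection{The sharp constant on a qubit}

\begin{theorem}[Sharp $2$-LSI on qubits]\label{thm:lsi}
Suppose that $e^{-t\cL}$ is a quantum Markov semigroup on $M_2(\CC)$ with a faithful invariant state $\sigma$. Then
\begin{equation}\label{eq:alpha}
 \alpha_2(\cL)=\min\left\{\frac{\cE_\cL(x)}{\ip x{\FF x}_\sigma}\ :\ x=x^*\ne0,\ \sigma(x)=0\right\}.
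\end{equation}
Thus $\alpha_2(\cL)$ is the least eigenvalue of $\frac12\FF^{-1/2}(\cL+\cL^\dagger)\FF^{-1/2}$ on the three-dimensional space of centered elements.
\end{theorem}
\begin{proof}
Both sides of Proposition \ref{prop:ellipsoid}(1) agree at $r=2$. Differentiating there gives
\begin{equation}\label{eq:entF}
 \Ent_\sigma(x)\le\ip x{\FF x}_\sigma\qquad(x\ge0).
\end{equation}
This proves the inequality $\ge$ in \eqref{eq:alpha}. If $h=0$, then $\FF=2$ on centered elements, and the converse is Lemma \ref{lem:allx}.

Let $h>0$. We test \eqref{eq:lsi} on the states with the same spectrum as $\sigma$. For a unit vector $\nu\in\mathbb R^3$ at angle $\theta$ from $e_3$, put
\[
 \rho_\nu=\frac{e^{h\,\nu\cdot P}}{2\cosh h},\qquad x_\nu=\bj_\sigma^{-1/2}(\rho_\nu^{1/2}).
\]
Then $\Ent(x_\nu)=D(\rho_\nu\|\sigma)=h\tanh h\,(1-\cos\theta)$.

In the coordinates \eqref{eq:coord} with $r=2$, the element $x_\nu$ is $(\cosh(h/2),\sinh(h/2)\nu)$, and the squared $L^2$ norm is $(t^2+|v|^2)/\cosh h$. Hence
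\[
 \ip R{x_\nu}=-\tfrac12\tanh h\,(1-\cos\theta),\qquad
 \|x_\nu^{\rm off}\|_2^2=\frac{\sinh^2(h/2)}{\cosh h}\sin^2\theta ,
\]
where $x_\nu^{\rm off}$ is the off-diagonal part. Since $F(2\beta)=2h\coth h$ and $F(\beta)=h\coth(h/2)$, we obtain
\[
 \ip{x_\nu}{\FF x_\nu}=\tfrac h2\tanh h\,\big((1-\cos\theta)^2+\sin^2\theta\big)=\Ent(x_\nu).
\]

Therefore $\alpha_2(\cL)\ip y{\FF y}\le\cE_\cL(y)$ for $y=x_\nu-\sigma(x_\nu)1$, and for all real multiples of such $y$. The ratio of the sizes of the two components of $y$ is a positive constant times $\tan(\theta/2)$, and the direction of its off-diagonal part is arbitrary. So these multiples are dense among the centered self-adjoint elements. The inequality extends to all of them by continuity.
\end{proof}

\begin{remark}
Wu's thermal generator has the eigenvalue $2$ on $R$ and $1$ on the off-diagonal matrices. Formula \eqref{eq:alpha} gives $1/F(\beta)=\tanh(h/2)/h$, as in \cite[Theorem 3.1]{Wu}. For the depolarizing generator $\id-\sigma(\cdot)1$, it gives $1/F(2\beta)=(s_1-s_2)/\log(s_1/s_2)$, the two-point constant of \cite{DSC}. In the same way, $B_r(2\beta)^{-1/2}$ is the biased two-point hypercontractivity constant of \cite{Ole}.
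\end{remark}

\subsection{Exact tensorization}

\begin{theorem}\label{thm:lsitensor}
Suppose that $\cL$ generates a quantum Markov semigroup on $M_2(\CC)$ and $\cL'$ generates one on an arbitrary matrix algebra $\cM$, with faithful invariant states $\sigma$ and $\varphi$. Then
\[
 \alpha_2(\cL\oplus\cL')=\min\{\alpha_2(\cL),\alpha_2(\cL')\}.
\]
In particular, $\alpha_2(\cL_1\oplus\cdots\oplus\cL_n)=\min_j\alpha_2(\cL_j)$ for arbitrary qubit generators with faithful invariant states.
\end{theorem}
\begin{proof}
Inputs of the form $x\otimes1$ and $1\otimes x$ give the inequality $\le$. Let $\alpha$ be the minimum on the right, let $X\ge0$, and put $Q=Q_2(X)$.

The inequality $\|X\|_r^2\le\|Q_r(X)\|_r^2$ is an equality at $r=2$, and $\|M\|_{2,\sigma}^2=\sum_{i,j}\sqrt{s_is_j}\,|M_{ij}|^2$. Differentiating at $r=2$ gives
\[
 \Ent(X)\le\Ent_\sigma(Q)+\sum_{i,j}\sqrt{s_is_j}\,\Ent_\varphi(X_{ij}).
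\]
By Lemma \ref{lem:allx}, $\alpha$ times the last sum is at most
\[
 \sum_{i,j}\sqrt{s_is_j}\,\cE_{\cL'}(X_{ij})=\cE_{\id\otimes\cL'}(X).
\]
For the first term, \eqref{eq:entF} and the triangle inequality give
\begin{align*}
 \Ent_\sigma(Q)&\le F(2\beta)\,s_1s_2\big(\|X_{11}\|_2-\|X_{22}\|_2\big)^2+2F(\beta)\sqrt{s_1s_2}\,\|X_{12}\|_2^2\\
 &\le F(2\beta)\,s_1s_2\|X_{11}-X_{22}\|_2^2+2F(\beta)\sqrt{s_1s_2}\,\|X_{12}\|_2^2
 =\ip X{(\FF\otimes\id)X}.
\end{align*}
Theorem \ref{thm:lsi} says that $\alpha\FF\le\frac12(\cL+\cL^\dagger)$ as operators on $L^2$. This inequality survives tensoring with the identity, so $\alpha\Ent_\sigma(Q)\le\cE_{\cL\otimes\id}(X)$. Adding the two estimates proves the theorem.
\end{proof}

\subsection{Higher dimensions}

\begin{theorem}\label{thm:qudit}
Suppose that $\cL$ and $\cL'$ generate quantum Markov semigroups on $M_d(\CC)$ and on a matrix algebra $\cM$, with faithful invariant states. Put $c_d=2+\frac12\log d$. Then
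\[
 \alpha_2(\cL\oplus\cL')\ge\min\{\alpha_2(\cL)/c_d,\ \alpha_2(\cL')\}.
\]
In particular, $\alpha_2(\cL_1\oplus\cdots\oplus\cL_n)\ge c_d^{-1}\min_j\alpha_2(\cL_j)$ whenever all factors have dimension at most $d$.
\end{theorem}
\begin{proof}
We may assume that $\alpha=\alpha_2(\cL)$ and $\alpha'=\alpha_2(\cL')$ are positive. Let $\sigma=\diag(s_1,\dots,s_d)$ be the invariant state of $\cL$, and let $K$ be its operator in \eqref{eq:ent}.

The first two terms on the right of \eqref{eq:ent} add up to at least $-(\log d)\|x\|_2^2$. By Lemma \ref{lem:allx}, every centered $x\in M_d(\CC)$ therefore satisfies
\begin{equation}\label{eq:K}
 \ip x{(K+2)x}\le\Ent_\sigma(x)+(2+\log d)\|x\|_2^2\le\frac{c_d}{\alpha}\,\cE_\cL(x).
\end{equation}

Let $X\in M_d(\CC)\otimes\cM$. Put $X_0=(\sigma\otimes\id)(X)\in\cM$ and $Y=X-1\otimes X_0$. The Ricard--Xu inequality \cite{RX} holds for every state-preserving conditional expectation. Here it reads
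\[
 \|X\|_r^2\le\|X_0\|_r^2+(r-1)\|Y\|_r^2\qquad(r\ge2).
\]
The triangle inequality in the Schatten class $S_{r/2}$, applied to columns and then to rows, gives
\[
 \|Y\|_r^2\le\sum_{i,j}(s_is_j)^{1/r}\|Y_{ij}\|_r^2 .
\]
Both inequalities are equalities at $r=2$. Differentiating them, we obtain
\[
 \Ent(X)\le\Ent(X_0)+\sum_{i,j}\sqrt{s_is_j}\,\Ent(Y_{ij})+\ip Y{((K+2)\otimes\id)Y}.
\]
By Lemma \ref{lem:allx}, the first two terms together are at most
\[
 \frac1{\alpha'}\big(\cE_{\cL'}(X_0)+\cE_{\id\otimes\cL'}(Y)\big)=\frac1{\alpha'}\,\cE_{\id\otimes\cL'}(X).
\]
Since $Y\in1^\perp\otimes L^2(\cM)$, inequality \eqref{eq:K} bounds the last term by $\frac{c_d}\alpha\cE_{\cL\otimes\id}(Y)=\frac{c_d}\alpha\cE_{\cL\otimes\id}(X)$.
\end{proof}

\section{Hypercontractivity of Second Quantizations}
Nelson's theorem concerns the second quantization of an arbitrary operator, and not only the Ornstein--Uhlenbeck semigroup. The factorization through $L^2$ used in Section 3 gives a theorem of this form in the non-tracial setting.

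\subsection{The baby Fock model}
We recall the facts that we need from \cite{LR} and \cite[Section 3.3]{Wu}. The algebra $\Gamma_n$ is generated by $\gamma_1,\dots,\gamma_n$. Each $\gamma_j$ generates a qubit, whose state has parameter $\beta_j$. Generators at different sites commute or anticommute according to prescribed signs.

The ordered words $w=w_1\cdots w_n$ with $w_j\in\{1,\gamma_j,\gamma_j^*,y_j\}$ form an orthogonal basis of $L^2(\Gamma_n)$. Here $y_j$ is $\gamma_j^*\gamma_j$ minus its mean, and the four letters have degrees $0,1,1,2$.

There is a state-preserving isomorphism $\Gamma_n\cong M_2(\CC)\otimes\Gamma_{n-1}$, sending $\Gamma_{n-1}$ to $1\otimes\Gamma_{n-1}$ and $\gamma_n$ to a multiple of $e_{21}\otimes u$. The element $u$ is a self-adjoint unitary in the centralizer of the state, and $uwu=\pm w$ for every basis word $w$ of $\Gamma_{n-1}$.

\begin{proposition}\label{prop:baby}
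Let $2\le r<\infty$, and let $\Theta$ multiply each basis word $w$ by $\prod_jB_r(\beta_j)^{-(\deg w_j)/2}$. Then $\|\Theta\|_{2\to r}\le1$, for every $n$ and every choice of signs.
\end{proposition}
\begin{proof}
Let $V_n$ multiply $w$ by $\prod_j\lambda^{(j)}_{\deg w_j}$. Here $\lambda_0^{(j)}=1$, and $\lambda_1^{(j)},\lambda_2^{(j)}$ are the eigenvalues of the universal channel at site $j$. By \eqref{eq:lambda}, $\Theta$ is an $L^2$ contraction followed by $V_n$. So it suffices to prove, by induction from $V_0=\id_\CC$, that $V_n$ is completely positive with $\|V_n\|_{2\to r}\le1$.

Put $Z=\diag(1,u)$ and $\widetilde\Psi=\Ad_Z\circ(\id\otimes V_{n-1})\circ\Ad_Z$. This map is completely positive, and
\[
 \widetilde\Psi\begin{pmatrix}a&b\\c&d\end{pmatrix}
 =\begin{pmatrix}V_{n-1}(a)&V_{n-1}(bu)u\\uV_{n-1}(uc)&V_{n-1}(d)\end{pmatrix}.
\]
Evaluating on basis words shows that $V_n=(U_r\otimes\id)\widetilde\Psi$. Multiplication by $u$ is an isometry of every $L^s$, so each of the four block maps has $2\to r$ norm at most one. Proposition \ref{prop:universal} completes the induction.
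\end{proof}

\subsection{Nelson's criterion on $q$-Araki--Woods algebras}
Let $-1\le q<1$, and let $\Gamma_q$ be the $q$-Araki--Woods algebra \cite{Hia} of a finite-dimensional real Hilbert space, with its vacuum state. For $q=-1$ this is a Clifford algebra with a faithful quasi-free state. We use the symmetric Haagerup $L^p$ norms, as in \cite[Section 2]{Wu}.

Let $\cK\subset\Gamma_q$ be the first chaos, with the inner product of $L^2(\Gamma_q)$. It is invariant under adjoints and under the modular group. Write $B_s=B_s(\log\Delta)|_\cK$.

The Wick products $W(a_1\otimes\cdots\otimes a_k)$, $a_i\in\cK$, identify $L^2(\Gamma_q)$ with the $q$-Fock space over $\cK$. Indeed, $\Delta^{1/4}$ acts on each tensor factor separately. Given a second algebra $\Gamma_q'$ and a linear map $T:\cK\to\cK'$, define on Wick polynomials
\[
 \Gamma(T)W(a_1\otimes\cdots\otimes a_k)=W(Ta_1\otimes\cdots\otimes Ta_k).
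\]
If $T$ is a contraction, then $\Gamma(T)$ is an $L^2$ contraction \cite{BKS}, because $T^{\otimes k}$ intertwines the permutations.

\begin{theorem}\label{thm:nelson}
Suppose that $T:\cK\to\cK'$ is linear and adjoint-preserving. For $1<p\le2\le r<\infty$,
\[
 \|\Gamma(T)\|_{p\to r}\le1\qquad\text{if and only if}\qquad\|B_r^{1/2}\,T\,B_p^{-1/2}\|\le1 .
\]
\end{theorem}
\begin{proof}
Suppose that $\Gamma(T)$ is contractive. Applying \eqref{eq:hess} to $1+\varepsilon a$ with $a=a^*\in\cK$ gives $\ip{Ta}{B_rTa}\le\ip a{B_pa}$. This proves necessity.

For sufficiency, we claim that
\begin{equation}\label{eq:claim}
 \|\Gamma(B_r^{-1/2})\|_{2\to r}\le1\qquad(2\le r<\infty).
\end{equation}
Granting this, duality and $B_p^{1/2}=B_{p'}^{-1/2}$ give $\|\Gamma(B_p^{1/2})\|_{p\to2}\le1$. With $S=B_r^{1/2}TB_p^{-1/2}$, the map
\[
 \Gamma(T)=\Gamma(B_r^{-1/2})\,\Gamma(S)\,\Gamma(B_p^{1/2})
\]
is then a composition of three contractions.

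It remains to prove \eqref{eq:claim}. After adjoining one tracial generator if necessary, $\cK$ has a basis of generalized circular elements $g_i,g_i^*$, $1\le i\le n$, with modular frequencies $\pm\beta_i$. For $q=-1$, the algebra is the baby Fock model with all signs equal to $-1$, and \eqref{eq:claim} is Proposition \ref{prop:baby}.

For $-1<q<1$, we use the central limit theorem of \cite{Nou,LR}, in the form of \cite[Lemma 3.5]{Wu}. There are baby Fock models with sites $(i,j)$, $i\le n$, $j\le m$, of parameter $\beta_i$, and there is an ultrafilter $\mathcal U$, with the following property. Put $s_{i,m}=m^{-1/2}\sum_j\gamma_{i,j}$, and let $\Phi_t$ and $\Phi_t^{(m)}$ multiply elements of degree $k$ by $e^{-kt}$. Then
\begin{equation}\label{eq:clt}
 \lim_{m,\mathcal U}\|\Phi_t^{(m)}(Q(s_m))\|_s=\|\Phi_t(Q(g))\|_s
\end{equation}
for every $*$-polynomial $Q$, every $t\ge0$ and every $2\le s<\infty$.

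Let $w$ be a word of length $k$ in the letters $g_i,g_i^*$, containing $k_i$ letters of index $i$. Its Wick product is $Q_w(g)$, where $Q_w$ is $w$ plus a linear combination of shorter subwords. Hence $Q_w(s_m)$ is a combination of basis words whose degree in the sites $(i,\cdot)$ is at most $k_i$.

Let $X_{w,m}$ be the component of $Q_w(s_m)$ of total degree $k$, and let $Z_{w,m}$ be the rest. In $X_{w,m}$, the degree in the sites $(i,\cdot)$ is exactly $k_i$. Therefore
\[
 \Theta(X_{w,m})=\lambda_wX_{w,m},\qquad\lambda_w=\prod_iB_r(\beta_i)^{-k_i/2}.
\]
By \eqref{eq:clt} with $s=2$, the quantity
\[
 \|\Phi_1^{(m)}(Q_w(s_m))\|_2^2-e^{-2k}\|Q_w(s_m)\|_2^2\ \ge\ e^{-2k}(e^2-1)\|Z_{w,m}\|_2^2
\]
tends to zero along $\mathcal U$. Since $Z_{w,m}$ has degree less than $k$, Proposition \ref{prop:baby} gives
\[
 \|Z_{w,m}\|_r\le\|\Theta^{-1}Z_{w,m}\|_2\le\max_iB_r(\beta_i)^{k/2}\,\|Z_{w,m}\|_2\longrightarrow0 .
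\]
For a Wick polynomial $x=\sum_wc_wQ_w(g)$, we now use \eqref{eq:clt} at $t=0$ and Proposition \ref{prop:baby} once more:
\[
 \|\Gamma(B_r^{-1/2})x\|_r=\lim_{m,\mathcal U}\Big\|\Theta\sum_wc_wX_{w,m}\Big\|_r
 \le\lim_{m,\mathcal U}\Big\|\sum_wc_wX_{w,m}\Big\|_2=\|x\|_2 .\qedhere
\]
\end{proof}

For $T=e^{-t}\id$, this is \cite[Theorem 3.12]{Wu} for finite-dimensional one-particle spaces. The corresponding logarithmic Sobolev inequality holds for every second-quantized semigroup, reversible or not.

\begin{corollary}
Suppose that $G:\cK\to\cK$ preserves adjoints and that $e^{-t\cL}=\Gamma(e^{-tG})$ is a quantum Markov semigroup. The best constant in \eqref{eq:lsi}, over positive Wick polynomials, is
\[
 \alpha=\min_{a=a^*\in\cK\setminus\{0\}}\frac{\ip a{Ga}}{\ip a{F(\log\Delta)a}} .
\]
\end{corollary}
\begin{proof}
Testing on $1+\varepsilon a$ and using \eqref{eq:enthess} shows that the constant is at most $\alpha$.

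For $H$ on $\cK$, let $d\Gamma(H)$ be the derivative of $\Gamma(e^{tH})$ at $t=0$, so that $\cL=d\Gamma(G)$. By \eqref{eq:claim}, $\|x\|_r^2\le\ip x{\Gamma(B_r)x}$, with equality at $r=2$. For bounded $x\ge0$, the first formula in \eqref{eq:ent} remains valid as a right derivative \cite[Section 2.1]{Wu}. Differentiating gives
\[
 \Ent(x)\le\ip x{d\Gamma(F(\log\Delta))x}.
\]
Finally, $H=\frac12(G+G^\dagger)-\alpha F(\log\Delta)$ is positive on $\cK$. So $\Gamma(e^{-tH})$ is an $L^2$ contraction and $d\Gamma(H)\ge0$. Hence $\alpha\Ent(x)\le\cE_\cL(x)$.
\end{proof}

\end{document}
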